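# What one permeation curve determines about the boundary conditions at a membrane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive both boundary conditions at a symmetric membrane, which may accumulate particles, from the amount of substance measured on one side only. No formula for the memory kernels is guessed. If the relaxation times of the membrane do not exceed some $\tau$, the measured curve determines a resistance kernel and a storage kernel up to their interchange. One further reading removes this ambiguity. With unbounded relaxation times, even the permeability is undetermined. We also find the best possible accuracy. For data of error $\varepsilon$ recorded up to time $t_0$, the worst-case error of the sum and product of the total resistance and capacity is $\exp[-(1+o(1))\sqrt{2t_0\ln(1/\varepsilon)/\pi\tau}\,]$ as $\varepsilon\to0$. This law also holds for asymmetric membranes, and we give its extension to the full kernels of a symmetric one.

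&nbsp;

Diffusion across a membrane is described by two boundary conditions, which are usually postulated. Kosztołowicz, Lewandowska and Wąsik [1] proposed reading one of them from the permeation curve, that is, from the amount of substance which has crossed the membrane. They assumed that nothing accumulates in the membrane, inferred a formula for the Laplace transform of the curve from its asymptotics, and obtained a condition with a time derivative of order $1/2$. That condition was later shown to be equivalent to a local permeability law [2]. Membranes which retain particles were modelled in [3], and for such membranes the procedures of [1,4] call for measurements on both sides. We know of no bound on the error of a boundary condition found in these ways. Here we show that the one-sided experiment of [1] already contains both conditions, up to a single binary choice, and we find the optimal rate at which they can be recovered from inexact data. The algebraic step, a separation of even and odd parts, comes from Darlington's network synthesis [5]. Sign ambiguities of the same origin occur in inverse resonance problems [6].

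We consider a membrane at $x=0$ between two half-spaces of the same solvent, in which $\partial_tC=D\partial_x^2C$. We write $t$ for $Dt$ and $J$ for $J/D$, so that $D=1$. The concentrations and fluxes at the left and right faces are $C_1,J_1$ and $C_2,J_2$. A hat denotes the Laplace transform, $p$ is its variable, and $z=\sqrt p$. Until the last part of the paper the membrane is mirror symmetric. If it is linear, time independent and initially empty, the symmetric and antisymmetric modes decouple, and the boundary conditions read

$$
\hat J_1-\hat J_2=p\,\hat m(p)\,\frac{\hat C_1+\hat C_2}{2},\qquad
\hat C_1-\hat C_2=\hat r(p)\,\frac{\hat J_1+\hat J_2}{2}. \tag{1}
$$

We call $m$ the storage kernel and $r$ the resistance kernel. We assume that

$$
\hat m(p)=\int_{[0,\tau]}\frac{\mu(ds)}{1+ps},\qquad
\hat r(p)=\int_{[0,\tau]}\frac{\nu(ds)}{1+ps}, \tag{2}
$$

where $\mu$ and $\nu$ are arbitrary finite nonnegative measures. Their masses $M=\hat m(0)$ and $R=\hat r(0)$ are the capacity and the resistance. The permeability is $D/R$.

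Equation (2) covers every symmetric membrane in which particles hop between finitely many sites with detailed balance. Such a membrane is a network of resistors and capacitors, and (2) is the Foster form of its response [7], with relaxation times $s$. Continuous structures are covered as well. A slab of thickness $d$, partition coefficient $K$ and diffusivity $D_m$ has $\hat m=Kd\tanh(q)/q$ and $\hat r=(d/KD_m)\tanh(q)/q$, where $q=(d/2)\sqrt{p/D_m}$ and $\tau=d^2/\pi^2D_m$. A simple permeable wall has $\hat m=0$ and $\hat r=R$. A sticky wall, which stores particles without resisting them, has $\hat m=M$ and $\hat r=0$.

As in [1], the initial concentration is constant for $x<0$ and zero for $x>0$, and we take the constant to be $1$. The diffusion equation gives $\hat J_1=z(1/p-\hat C_1)$ and $\hat J_2=z\hat C_2$. With

$$
u=z\,\hat m(z^2)/2,\qquad v=z\,\hat r(z^2)/2,
$$

Eq. (1) becomes $\hat C_1+\hat C_2=1/[p(1+u)]$ and $\hat C_1-\hat C_2=v/[p(1+v)]$. The permeation curve $W(t)=\int_0^\infty C(x,t)\,dx$ therefore satisfies

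$$
\hat W=\frac{T(z)}{2z^3},\qquad
T=\frac1{1+u}+\frac1{1+v}-1=\frac{1-uv}{(1+u)(1+v)}. \tag{3}
$$

For $\operatorname{Re}z>0$ we have $\operatorname{Re}u,\operatorname{Re}v\ge0$. Since $2T=\frac{1-u}{1+u}+\frac{1-v}{1+v}$, it follows that $|T|\le1$ there. We invert (3) along a contour made of the circle $|p|=1/|t|$ and two rays close to the negative axis. This shows that

$$
W\text{ is analytic and }|W(t)|\le2|t|^{1/2}\quad\text{for }\operatorname{Re}t>0. \tag{4}
$$

We now determine the kernels from exact data. By (4), the values of $W$ on any time interval fix $W$, and hence $T(z)$ for $z>0$. By (2), $u$ and $v$ are odd functions of $z$, analytic near $z=0$. Thus $1/T$ is analytic near $0$, and its even and odd parts $H_e,H_o$ are fixed by the data. From (3),

$$
H_e=\frac{1+uv}{1-uv},\qquad H_o=\frac{u+v}{1-uv}.
$$

Solving for $u$ and $v$ we obtain

$$
\{\hat m,\hat r\}=\frac2z\,\frac{H_o\pm\sqrt{1+H_o^2-H_e^2}}{1+H_e}. \tag{5}
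$$

If a second membrane $(\tilde u,\tilde v)$ has the same curve, then $(\tilde u-u)(\tilde u-v)\equiv0$ and $\tilde u+\tilde v\equiv u+v$. By analyticity one of the two factors vanishes identically. Conversely, (3) is symmetric in $u$ and $v$. We conclude that *two membranes of the form (1), (2) have the same permeation curve on a time interval if and only if their kernels are equal or interchanged.* The value of $\tau$ need not be known. The lowest orders of $1/T$ are

$$
\frac1{T}=1+\frac{R+M}{2}\,z+\frac{RM}{2}\,z^2+O(z^3). \tag{6}
$$

The interchange has a physical meaning. In a layered membrane $\partial_x\hat C=-\varrho(x)\hat J$ and $\partial_x\hat J=-pK(x)\hat C$. The substitution $(\hat C,\hat J)\to(\hat J/z,z\hat C)$ exchanges the local resistivity $\varrho$ with the local capacity $K$, and it exchanges $m$ with $r$ in (1). This is the duality of strings of Kac and Krein [8].

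The two candidates can be told apart in the same cuvette. Let the membrane be equilibrated with the donor solution before the experiment starts. The resulting concentration is $1$ minus that of the mirror-image experiment with an empty membrane. Hence the new curve $W_s$ equals the loss from the donor side in the original experiment, and

$$
\hat W_s=\frac{1-V}{2z^3},\qquad V=\frac1{1+u}-\frac1{1+v}. \tag{7}
$$

The interchange reverses the sign of $V$, and so of $W_s(t)-\sqrt{t/\pi}$. If $m\ne r$, this analytic function has only isolated zeros. Its sign at any other single time selects the membrane. Knowing in advance whether $R>M$ or $R<M$ also suffices.

The curve fitted in [1] has $T=2/(1+\alpha+\beta\sqrt p)$. Equation (6) requires $\alpha=1$, so the fitted value $\alpha=1.23$ lies outside the present model. For $\alpha=1$ the curve is $T=1/(1+R_0z/2)$, with $R_0=\beta\sqrt D$ in the original units. Equation (5) then gives exactly two solutions: the permeable wall with $R=R_0$ and the sticky wall with $M=R_0$.

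The same curve shows that the bound on the relaxation times cannot be dropped. For any $0<R<R_0$, substitution in (3) shows that

$$
\hat r=R,\qquad \hat m=\frac{R_0-R}{1+Rz+RR_0z^2/4} \tag{8}
$$

also gives $T=1/(1+R_0z/2)$. This membrane consists of two resistances $R/2$ with a store between them, whose capacity kernel is $(R_0-R)(1+R\sqrt p/2)^{-2}$. The last function is positive and bounded for $p>0$, and has negative imaginary part for $\operatorname{Im}p>0$. It is therefore a positive mixture of terms $1/(1+ps)$ with $0<s<\infty$ [9], so the store is a collection of ordinary traps. Thus, *if trapping times are unbounded, exact data for all times are compatible with every resistance between $0$ and $R_0$.*

We turn to the main question, the accuracy attainable from inexact data. Fix $\tau$, a recording time $t_0$ and a bound $\ell>0$, and consider all membranes (2) with $M,R\le\ell$. For two of them we write $\Delta X=\tilde X-X$. For $p\ge0$ define

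$$
E(\varepsilon,p)=\sup\Big\{|\Delta(\hat m+\hat r)(p)|+|\Delta(\hat m\hat r)(p)|\;:\;\sup_{0<t\le t_0}|\Delta W(t)|\le\varepsilon\Big\}.
$$

Suppose that the data have error at most $\varepsilon$. Any membrane of the class which fits them within $\varepsilon$ gives the sum and product of the kernels with error at most $E(2\varepsilon,p)$. No procedure can guarantee less than $E(2\varepsilon,p)/2$, because the mean of two curves at distance $2\varepsilon$ is admissible data for both. We will prove that, *for every fixed $p\ge0$ and $\varepsilon\to0$,*

$$
\boxed{\;\ln E(\varepsilon,p)=-(1+o(1))\sqrt{\frac{2t_0}{\pi\tau}\ln\frac1\varepsilon}\;\Big(\sqrt{1+p\tau}-\sqrt{p\tau}\Big).\;} \tag{9}
$$

The kernels themselves are the roots of a quadratic with these two coefficients. Their error, up to interchange, is therefore $O(E)$ where $|\hat m-\hat r|$ is bounded away from zero, and $O(E^{1/2})$ in general.

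In the derivation we rescale so that $\tau=1$. The letter $c$ denotes positive constants independent of $\varepsilon$ and of the membranes. We put

$$
L=\ln\frac1\varepsilon,\quad N=\sqrt{\frac{8t_0L}{\pi}},\quad w=\sqrt{1+z^2},\quad \sigma(z)=\frac{z+w}2,\quad h=\operatorname{Re}\sigma .
$$

The functions $u,v,w,\sigma$ are analytic in $\Omega=\mathbb C\setminus\{iy:y\in\mathbb R,\ |y|\ge1\}$, where we take $\operatorname{Re}w>0$. In this notation (9) states that $\ln E=-Nh(-\sqrt p)+o(N)$.

We first prove the upper bound, in three steps. The first step passes from $t$ to $z$. By (4), the function $\Delta W(t)/(t+t_0)^{1/2}$ is bounded by $c$ for $\operatorname{Re}t>0$, and by $c\varepsilon$ on $(0,t_0]$. The two-constants theorem [10] gives

$$
|\Delta W(t)|\le c\,|t+t_0|^{1/2}e^{-L\omega(t)},\qquad \omega(t)=\frac2\pi\operatorname{Re}\arcsin\frac{t_0}{t},
$$

where $\omega$ is the harmonic measure of $(0,t_0]$ in the slit half-plane. The same exponent governs the extrapolation of completely monotone functions, as shown by Brown and Grabovsky [11].

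If $x=\sin(a+ib)$ with $0\le a\le\pi/2$, then $\operatorname{Re}x=\sin a\cosh b\le a\sqrt{1+|x|^2}$. For $t=se^{-i\varphi}$ with $|\varphi|<\pi/2$ this yields $L\omega\ge N^2\cos\varphi/[4(s+t_0)]$. For $z=|z|e^{i\varphi}$ we compute the Laplace integral along that ray and find

$$
|\Delta\hat W|\le c\int_0^\infty(s+t_0)^{1/2}\exp\Big\{-\cos\varphi\Big[|z|^2s+\frac{N^2}{4(s+t_0)}\Big]\Big\}ds .
$$

The square bracket is at least $N|z|-t_0|z|^2$. We use this for a fraction $1-\delta$ of the bracket and keep the rest for convergence. For every $0<\delta<1$ and every compact subset of $\operatorname{Re}z>0$ there is then a constant such that

$$
|\Delta T(z)|\le c\,e^{-(1-\delta)N\operatorname{Re}z}. \tag{10}
$$

The second step continues this estimate to $\operatorname{Re}z\le0$. Write $T=n/d$ with $n=1-uv$ and $d=(1+u)(1+v)$, and let

$$
P=\tilde nd-n\tilde d=d\tilde d\,\Delta T .
$$

The functions $n,d,P$ are analytic in $\Omega$ and bounded on its compact subsets, uniformly over the class. The function

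$$
h(z)-\max(\operatorname{Re}z,0)=\tfrac12(\operatorname{Re}w-|\operatorname{Re}z|)
$$

is positive in $\Omega$ and tends to zero at the slits and at infinity. The set $\Omega_\delta$ on which it is at least $\delta$ is therefore compact in $\Omega$, and these sets exhaust $\Omega$ as $\delta\to0$.

On the boundary of $\Omega_\delta$ there are two cases. If $\operatorname{Re}z\ge\delta$, then $h=\operatorname{Re}z+\delta$ and (10) applies. Otherwise $h<2\delta$ and $|P|\le c$. In both cases

$$
\ln|P|+(1-\delta)Nh\le c+2\delta N,
$$

with $c$ depending on $\delta$. The left side is subharmonic, so the inequality holds throughout $\Omega_\delta$. As $\delta$ is arbitrary,

$$
|P(z)|\le e^{-Nh(z)+o(N)}, \tag{11}
$$

locally uniformly in $\Omega$ and uniformly over the pairs of membranes.

The third step separates the parities. The even and odd parts of $P$ are

$$
P_e=-2\Delta(uv),\qquad P_o=-(1-uv)\,\Delta(u+v)-(u+v)\,\Delta(uv).
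$$

Applying (11) at $z$ and $-z$, we see that the products of $z^2(1-uv)$ with $\Delta(\hat m+\hat r)$ and with $\Delta(\hat m\hat r)$ are at most

$$
\exp[-N\min\{h(z),h(-z)\}+o(N)].
$$

It remains to divide by $z^2(1-uv)$. These functions form a compact family of analytic functions on $\Omega$, by weak compactness of the measures in (2). None is identically zero, since $u(0)=0$. Each has a zero-free circle of radius less than $\delta$ centred at $\sqrt p$. By compactness the circles can be chosen so that the modulus on them exceeds one constant $c=c(\delta)$. We divide on the circle, apply the maximum principle and let $\delta\to0$. Since $h(-\sqrt p)\le h(\sqrt p)$, we obtain $\ln E\le-Nh(-\sqrt p)+o(N)$.

For the lower bound we construct two membranes which attain this rate. Both will be systems of channels and traps with positive rates, so the bound does not rely on unphysical kernels. We start from the Chebyshev-type function

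$$
f(t)=\frac{\varepsilon}{(1+t)^3}\cosh\Big(\frac{2L}{\pi}\arccos\frac{t_0}{t}\Big).
$$

The arccosine only changes sign across $(0,t_0)$, so $f$ is analytic for $\operatorname{Re}t>0$. It obeys $|f|\le|1+t|^{-3}$ there, and $|f|\le\varepsilon$ on $(0,t_0]$. Rotating the ray of integration continues $\hat f$ to the plane cut along the negative axis, with $|\hat f|\le1$ and $|\hat f'|\le1$. Since $\operatorname{Re}\sigma>0$ in $\Omega$, we may define there

$$
F(z)=\hat f\big(\sigma(z)^2\big).
$$

We need two properties of $F$. The first is that it is small on the recording interval. For $z>0$ we have $\sigma^2=p+\psi(p)$, where

$$
\psi(p)=\frac14+\frac1{2\pi}\int_0^1\frac{p}{p+\lambda}\sqrt{\frac{1-\lambda}{\lambda}}\,d\lambda .
$$

This is a Bernstein function, so $e^{-s\psi(p)}$ is the Laplace transform of a positive measure on $[0,\infty)$ of mass at most $1$ [9]. Hence $F=\int_0^\infty f(s)e^{-sp}e^{-s\psi(p)}ds$ is the transform of a signed measure $\Gamma$ with

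$$
|\Gamma|([0,t_0])\le\int_0^{t_0}|f|\,ds\le t_0\varepsilon. \tag{12}
$$

The second property is that $F$ is much larger on the negative axis. For $t\ge t_0$,

$$
f(t)\ge\tfrac12(1+t)^{-3}\exp[-(2L/\pi)\arcsin(t_0/t)].
$$

Let $\sigma_*=h(-\sqrt p)>0$. On a unit interval at $t=N/2\sigma_*$ we have $\sigma_*^2t+(2L/\pi)\arcsin(t_0/t)=N\sigma_*+O(1)$. The interval $(0,t_0)$ contributes at most $t_0\varepsilon$ in modulus, which is negligible. For small $\varepsilon$, therefore,

$$
F(-\sqrt p)\ge cN^{-3}e^{-Nh(-\sqrt p)}. \tag{13}
$$

To build the membranes we use the variables

$$
\zeta=\frac{w-1}{w+1},\qquad \chi=\frac\zeta p=\frac1{(1+w)^2}=\frac{(1-\zeta)^2}4 .
$$

The map $p\mapsto\zeta$ takes the plane cut along $(-\infty,-1]$ onto the unit disc and preserves the sign of the imaginary part. Let $\mathcal A$ be the Banach algebra of functions analytic in the disc and real on its real diameter, with norm $\sup|g|+\sup|\partial_\zeta g|$.

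We describe a membrane by its antisymmetric admittance $Y=2/\hat r$ and its symmetric admittance $\zeta y=p\hat m/2$. Then $\hat m=2\chi y$ and

$$
T=\frac z{z+\zeta y}-\frac z{z+Y}.
$$

The first membrane has $Y=\kappa(1+\gamma\zeta)$ and $y=2\kappa\gamma$, where $\kappa=4/\ell$ and $\gamma>0$ is small and fixed. The second has $\tilde Y=Y+a$ and $\tilde y=y+b$, where $a,b\in\mathcal A$ solve

$$
\begin{aligned}
(1+\zeta\chi y\tilde y)\,a-(\zeta+\chi Y\tilde Y)\,b&=\eta\,\chi^2F_e,\\
(y+\tilde y)\,a-(Y+\tilde Y)\,b&=\eta\,\chi F_o/z .
\end{aligned} \tag{14}
$$

Here $F_e,F_o$ are the even and odd parts of $F$, and $\eta>0$ is a small constant.

The right sides are even in $z$, so they are analytic functions of $\zeta$. Their norms in $\mathcal A$ are at most $c\eta$, uniformly in $\varepsilon$. Indeed, for $|z|\ge1/2$ we have $\chi=O(|z|^{-2})$, $\partial_\zeta(1/z)=O(1)$ and

$$
\partial_\zeta\,\sigma(\pm z)^2=\pm\sigma(\pm z)^2(1+w)^2/z=O(|z|^3),
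$$

while $|\hat f|,|\hat f'|\le1$. The maximum principle covers $|z|<1/2$.

The linearization of (14) at $a=b=0$ has determinant $-2(Y-\zeta y)(1-\chi yY)$, which is invertible in $\mathcal A$ for small $\gamma$. The inverse function theorem gives a solution with $\|a\|+\|b\|\le c\eta$, for all $\eta$ below a threshold independent of $\varepsilon$.

Next we check that this solution is a physical membrane. For $\eta$ small compared with $\gamma$, the $\zeta$-derivatives of $\tilde Y$ and of $\zeta\tilde y-\tilde Y$ have positive real part. Integration along vertical segments shows that the imaginary parts of both functions have the sign of $\operatorname{Im}p$. Both are bounded and analytic off $(-\infty,-1]$, so the Nevanlinna representation [9] gives

$$
\tilde Y=\tilde\kappa+\int\frac{p\,\xi_1(d\lambda)}{p+\lambda},\qquad
\tilde Y-\zeta\tilde y=\tilde\kappa-\int\frac{p\,\xi_2(d\lambda)}{p+\lambda}, \tag{15}
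$$

with finite positive measures on $[1,\infty)$. The limit $p\to\infty$ gives $\tilde\kappa-\int\xi_2=\kappa(1-\gamma)+O(\eta)>0$.

These are the admittances of a structure with three parts. Each face carries traps of conductance $\xi_1(d\lambda)$ and capacity $\xi_1(d\lambda)/\lambda$. Central sites of capacity $2\xi_2(d\lambda)/\lambda$ are joined to each face by conductances $\xi_2(d\lambda)$. A direct channel has conductance $(\tilde\kappa-\int\xi_2)/2$.

By (15), the storage kernel $2\zeta\tilde y/p$ has the form (2). So does the resistance kernel, by the same representation applied to $-2/\tilde Y$. Their masses are $\kappa\gamma+O(\eta)$ and $\ell/2+O(\eta)$, both less than $\ell$. The first membrane is the case $\eta=0$.

We now compare the two curves. Multiply the equations (14) by $p$ and $z\zeta$, respectively, and add them. The result is

$$
a(z+\zeta y)(z+\zeta\tilde y)-\zeta b(z+Y)(z+\tilde Y)=\eta p\chi^2F,
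$$

and therefore

$$
\Delta\hat W=\frac{\eta F}{2}\cdot\frac{\chi^2}{(z+\zeta y)(z+\zeta\tilde y)(z+Y)(z+\tilde Y)} .
$$

For $\operatorname{Re}p\ge1$ the admittances have nonnegative real parts, so the last fraction is at most $4|p|^{-2}$ in modulus. Its inverse transform is thus bounded by $ce^t$. Convolving it with $\Gamma$ and using (12), we get $|\Delta W|\le c\eta\varepsilon\le\varepsilon$ on $(0,t_0]$, once $\eta$ is fixed small enough.

On the other hand, at the given point $p\ge0$, Eq. (14) implies

$$
F(-\sqrt p)\le|F_e|+|F_o|\le c(|a|+|b|)\le c(|\Delta\hat m|+|\Delta\hat r|).
$$

For both membranes $\hat r-\hat m$ is positive and bounded away from zero. The last expression is therefore at most $c\,[\,|\Delta(\hat m+\hat r)|+|\Delta(\hat m\hat r)|\,]$. Together with (13) this gives $E\ge cN^{-3}e^{-Nh(-\sqrt p)}$, and (9) is proved.

Finally, we drop the mirror symmetry. The Foster form of a general membrane with detailed balance is $(\hat J_1,-\hat J_2)^{\mathsf T}=\mathbf Y(\hat C_1,\hat C_2)^{\mathsf T}$, with

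$$
\mathbf Y=\frac1R\begin{pmatrix}1&-1\\-1&1\end{pmatrix}+p\,\mathbf B(p),\qquad
\mathbf B(p)=\int_{[0,\tau]}\frac{\boldsymbol\mu(ds)}{1+ps}. \tag{16}
$$

Here $\boldsymbol\mu$ is a real symmetric positive semidefinite matrix measure, and $M=\operatorname{tr}\mathbf B(0)+2B_{12}(0)$. We take $0<R\le\ell$ and $\operatorname{tr}\mathbf B(0)\le\ell$.

The relations $\hat W=T/2z^3$ and $\hat W_s=(1-V)/2z^3$ now hold with $T=S_{21}$ and $V=S_{22}$, where $\mathbf S=(z-\mathbf Y)(z+\mathbf Y)^{-1}$. For $\operatorname{Re}z>0$ the Hermitian part of $\mathbf Y/z$ is nonnegative. Thus $\mathbf S$ is a contraction, and (4) and (10) remain valid. Explicitly, $T=n/d$ with

$$
n=2(1-RpB_{12}),\qquad
d=2+Rp\operatorname{tr}\mathbf B+z\,(R+\operatorname{tr}\mathbf B+2B_{12}+Rp\det\mathbf B).
$$

Expanding at $z=0$ gives (6) again, so the curve determines the unordered pair $\{R,M\}$.

The functions $n,d$ are analytic in $\Omega$ and locally bounded, uniformly over the class, so (11) also holds. Since $d(0)=2$, we have $|d|\ge1$ on a fixed disc around $0$. Cauchy's formula on small circles then bounds the first two Taylor coefficients of $\Delta T$ by $e^{-N/2+o(N)}$. By (6), the same bound holds for $\Delta(R+M)$ and $\Delta(RM)$. The two membranes constructed above belong to the class (16) when $\gamma$ and $\eta$ are small. Hence *Eq. (9) at $p=0$ holds for asymmetric membranes as well.*

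One curve cannot give all of $\mathbf Y$, because turning the membrane over leaves $T$ unchanged. The two curves $W$ and $W_s$, both measured in the receiving cuvette, do suffice. Indeed,

$$
\frac{1+V}{T}=-\frac{z+Y_{11}}{Y_{12}}.
$$

Near $z=0$ the odd part of this function gives $Y_{12}$, and its even part gives $Y_{11}$. The identity $\det(z+\mathbf Y)=-2zY_{12}/T$ then gives $Y_{22}$.

To summarize: (i) For a symmetric membrane with bounded relaxation times, one permeation curve determines both boundary conditions through Eq. (5), up to the interchange of storage and resistance. Neither flux continuity nor a formula for the kernels is assumed. One reading with a presoaked membrane removes the ambiguity. (ii) The bound on the relaxation times is essential, as Eq. (8) shows. (iii) Equation (9) gives the optimal accuracy, including the constant in the exponent, and any fit within the class attains it. The worst-case error decays more slowly than every power of $\varepsilon$, and the rate worsens as $p$ grows. The law is asymptotic at fixed $t_0/\tau$ and $p$. It is not a numerical error bar for the data of [1], which we have not reanalysed. (iv) For an asymmetric membrane, one curve gives the pair $\{R,M\}$ at the same optimal rate, and two exact curves from one cuvette give the complete boundary conditions.

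---

[1] T. Kosztołowicz, K. D. Lewandowska and S. Wąsik, arXiv:1704.02662; Phys. Rev. E **96**, 010101(R) (2017).

[2] T. Kosztołowicz, *Boundary conditions at a thin membrane that generate non-Markovian normal diffusion*, arXiv:1910.02410.

[3] T. Kosztołowicz and A. Dutkiewicz, *Boundary conditions at a thin membrane for normal diffusion equation which generate subdiffusion*, arXiv:2101.06287.

[4] K. D. Lewandowska and T. Kosztołowicz, *The method of an experimental determination of boundary conditions at a thin membrane for diffusion*, arXiv:1804.06049.

[5] S. Darlington, J. Math. and Phys. **18**, 257 (1939).

[6] M. Zworski, SIAM J. Math. Anal. **32**, 1324 (2001); E. Korotyaev, Inverse Problems **21**, 325 (2005).

[7] E. A. Guillemin, *Synthesis of Passive Networks* (Wiley, New York, 1957).

[8] I. S. Kac and M. G. Krein, Amer. Math. Soc. Transl. (2) **103**, 19 (1974).

[9] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions: Theory and Applications*, 2nd ed. (De Gruyter, Berlin, 2012), Chaps. 3 and 5–7.

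[10] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, Cambridge, 1995), Sec. 4.3.

[11] H. J. Brown and Y. Grabovsky, *On feasibility of extrapolation of completely monotone functions*, arXiv:2401.15178.
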